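\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\St}{Stab}

\begin{document}

\title[Generated subgroups and Ax--Lindemann--Weierstrass]
{A note on generated subgroups and the Ax--Lindemann--Weierstrass
theorem for semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the full Ax--Lindemann--Weierstrass theorem for
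complex semi-abelian varieties. It combines the chain rule with two
textbook facts about algebraic groups. No o-minimality, differential
algebra or analysis at infinity is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Ax--Lindemann--Weierstrass theorem (ALW) says that the exponential map
of a semi-abelian variety takes an irreducible algebraic variety to a
Zariski dense subset of a coset. It is a special case of theorems of Ax
\cite{ax1,ax2}. It became a subject in its own right after Pila and Zannier
\cite{pz} used it as the geometric step in their proof of the
Manin--Mumford conjecture.

Several proofs are known. The one in \cite{pz}, for abelian varieties,
relies on the Pila--Wilkie counting theorem. Peterzil and Starchenko
\cite{ps} removed the counting and treated all semi-abelian varieties. They
use the o-minimality of $\RR_{\mathrm{an,exp}}$, a definable domain for the
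exponential, and a real decomposition of the Lie algebra. Noguchi \cite{nog}
derived ALW from a big Picard theorem. The method of Ax, simplified by Kirby
\cite{kirby} and recently revisited by Pillay \cite{pillay}, gives the
stronger Ax--Schanuel theorem. Its main work is to produce an invariant
differential form vanishing on a given variety, by means of Lie derivatives
of K\"ahler differentials and a descent of linear dependence to the
constants. Finally, one can use Kolchin's differential Galois theory (see
\cite{bertrand} and \cite[Section 6]{bp}). There one divides by the Galois
group, and a further argument shows that a rational map with a rational
logarithm is constant.

This note shows that the first step of the Galois-theoretic proof can be
followed directly by the last step of Kirby's proof, and that the rest of
both can then be omitted. Let $Z$ be the Zariski closure of the graph of
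$\exp$ over an irreducible variety, which we may suppose passes through $0$.
By the chain rule, the homomorphism
\[
(v,h)\longmapsto h-\exp(v)
\]
maps $Z$ into the stabilizer of $Z$. It therefore maps the whole group
generated by $Z$ into that stabilizer. This group is algebraic, so it is the
product of a vector space and a semi-abelian variety $B$. Hence $B$
stabilizes $Z$, and the theorem follows.

Neither of the two steps is new. Claim~\ref{claim:key} is a special case of
the fact that the Zariski closure of a horizontal leaf is a principal bundle
under the differential Galois group. This goes back to Kolchin
\cite{kolchin} and is given in geometric form in \cite[Section 2.3]{bcfn}.
The idea of generating an algebraic subgroup and then splitting it is taken
from \cite{kirby}, where it was suggested by Kowalski (see
\cite[Section 3]{pillay}). The stabilizer is also central in \cite{ps}. Our
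contribution is to join the two steps by the homomorphism above. Both are
proved here in full.

\subsection{Geometric statements of ALW}

In the next three theorems $G$ is a semi-abelian variety over $\CC$, with
Lie algebra $\TT_G$ and exponential map $\exp_G\colon\TT_G\to G$. By a
\emph{coset} we mean a translate of a connected algebraic subgroup of $G$.

\begin{thm}[ALW]\label{thm:alw}
For every irreducible algebraic variety $X\subseteq\TT_G$, the set
$\exp_G(X)$ is Zariski dense in a coset.
\end{thm}

\begin{thm}[Full ALW]\label{thm:full}
For every irreducible algebraic variety $X\subseteq\TT_G$ there is a coset
$C$ such that $\{(x,\exp_G(x)) : x\in X\}$ is Zariski dense in $X\times C$.
\end{thm}

Peterzil and Starchenko deduce both from the following result, which is
Proposition 4.1 in the arXiv version of \cite{ps}.

\begin{thm}\label{thm:gen}
Let $V$ be a finite dimensional complex vector space and
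$Y\subseteq V\oplus\TT_G$ an irreducible algebraic variety. The Zariski
closure of $(\id_V\times\exp_G)(Y)$ in $V\times G$ equals $Z_V\times C$,
where $Z_V$ is the Zariski closure of $\pr_V(Y)$ and $C$ is a coset.
\end{thm}

All three, and the version in terms of algebraic independence, are proved in
Section~\ref{sec:full}. The paper \cite{ps} also reproves a theorem of Ullmo
and Yafaev \cite{uy} on definable sets. That separate result is neither used
nor discussed here.

\section{Preliminaries}

Varieties are over $\CC$ and are identified with their sets of complex
points. Topological terms refer to the Euclidean topology unless the word
``Zariski'' appears. Algebraic groups are commutative and written
additively. A semi-abelian variety is an extension of an abelian variety by
a torus $(\CC^*)^k$, and its connected algebraic subgroups are again
semi-abelian.

A nonempty Zariski open subset of an irreducible variety is dense and
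connected \cite[(2.33) and (4.16)]{mumford}. Among these subsets there is a
smooth one with \emph{\'etale coordinates}, that is, regular functions
$t_1,\dots,t_m$ whose differentials form a basis of every cotangent space.
The $t_i$ are then holomorphic coordinates near each point, and the vector
fields $\partial_i=\partial/\partial t_i$ are algebraic.

We need two standard facts, whose proofs we recall. The first is due to
Chevalley (see \cite[Chapter I, 2.2]{borel}).

\begin{fact}\label{fact:gen}
Let $M$ be the image of an irreducible variety under a morphism to an
algebraic group. If $0\in M$, then the abstract subgroup generated by $M$ is
a connected algebraic subgroup.
\end{fact}

\begin{proof}
Let $M_n$ be the sum of $n$ copies of $M$. The Zariski closures of the $M_n$
are irreducible and increasing, so for large $n$ they all equal one variety
$N$, and $N+N\subseteq N$. For $a\in N$ we get $a+N=N$ by dimension, so $N$
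is a group. For large $n$ the constructible set $M_n$ contains a nonempty
Zariski open subset $U$ of $N$. Since $U$ meets $a-U$ for every $a\in N$, we
have $N=M_n+M_n$.
\end{proof}

\begin{fact}\label{fact:split}
Let $V$ be a finite dimensional complex vector space, $G$ a semi-abelian
variety, and $N$ a connected algebraic subgroup of $V\times G$. Then $N$
contains $\{0\}\times B$, where $B$ is the projection of $N$ to $G$.
\end{fact}

\begin{proof}
The group $B$ is a connected algebraic subgroup of $G$, hence semi-abelian.
Its torsion points are Zariski dense. Indeed, this holds for tori and for
abelian varieties, and torsion points of the abelian quotient of $B$ lift to
torsion points of $B$ because tori are divisible. So it is enough to show
that $(0,b)\in N$ when $b\in B$ has finite order $n$. Choose $v$ with
$(v,b)\in N$. Then $N$ contains $n\ZZ v\times\{0\}$, hence its Zariski
closure $\CC v\times\{0\}$, and hence $(0,b)$.
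\end{proof}

\section{The key observation}\label{sec:key}

Throughout this section $G$ is a connected commutative algebraic group, $X$
is a smooth irreducible variety with \'etale coordinates $t_1,\dots,t_m$,
and $\xi\colon X\to\TT_G$ is a morphism. The group $G$ acts on $X\times G$
by translating the second coordinate. For $g\in G$ define the holomorphic
map
\[
\gamma_g\colon X\to X\times G,\qquad
\gamma_g(x)=\bigl(x,\;g+\exp_G\xi(x)\bigr).
\]
Let $\Gamma=\gamma_0(X)$ be the graph of $\exp_G\circ\,\xi$, let $Z$ be its
Zariski closure in $X\times G$, and let
\[
\St(Z)=\{g\in G : g+Z=Z\}.
\]
The variety $Z$ is irreducible, because the connected complex manifold $X$
is not a union of two proper closed analytic subsets.

Identify every tangent space of $G$ with $\TT_G$ by translation. Let $D_i$
be the vector field on $X\times G$ whose value at $(x,h)$ is
$(\partial_i,\,\partial_i\xi(x))$. It is algebraic, since $\partial_i$,
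$\partial_i\xi$ and the invariant vector fields of $G$ are. As $\exp_G$ is a
homomorphism, its differential at every point is the identity of $\TT_G$.
The chain rule therefore gives the following.

\begin{obs}\label{obs:chain}
If $f$ is regular on a Zariski open set $U\subseteq X\times G$, then so is
$D_if$, and for every $g\in G$
\begin{equation}\label{eq:chain}
(D_if)\circ\gamma_g=\partial_i(f\circ\gamma_g)
\quad\text{on }\gamma_g^{-1}(U).
\end{equation}
\end{obs}

\begin{claim}\label{claim:key}
If $(x,h)\in Z$, then $h-\exp_G\xi(x)\in\St(Z)$.
\end{claim}

\begin{proof}
Put $g=h-\exp_G\xi(x)$. The set $\gamma_g^{-1}(Z)$ is closed and contains
$x$. We show that it is open.

Suppose $\gamma_g(a)\in Z$, and let $U$ be an affine Zariski neighborhood of
$\gamma_g(a)$. Let $I$ be the ideal of regular functions on $U$ that vanish
on $\Gamma\cap U$. Its zero set is $Z\cap U$. By \eqref{eq:chain} for
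$\gamma_0$, each $D_i$ maps $I$ into $I$. So for $f\in I$ all the functions
$D_{i_1}\cdots D_{i_r}f$ vanish at $\gamma_g(a)$. By \eqref{eq:chain} for
$\gamma_g$, the Taylor series of $f\circ\gamma_g$ at $a$ is zero. Thus, for
every $f\in I$, the function $f\circ\gamma_g$ vanishes on the connected
component of $a$ in $\gamma_g^{-1}(U)$. This component is a neighborhood of
$a$ contained in $\gamma_g^{-1}(Z)$.

Since $X$ is connected, $g+\Gamma=\gamma_g(X)\subseteq Z$. Taking Zariski
closures gives $g+Z\subseteq Z$, and equality holds by irreducibility and
dimension.
\end{proof}

\section{Full ALW for semi-abelian varieties}\label{sec:full}

It is convenient to prove the theorem for a parametrized variety.

\begin{prop}\label{prop:main}
Let $G$ be a semi-abelian variety, $X$ an irreducible variety and
$\xi\colon X\to\TT_G$ a morphism. There is a coset $C\subseteq G$ such that
the Zariski closure of the graph of $\exp_G\circ\,\xi$ in $X\times G$ is
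$X\times C$.
\end{prop}

We first deduce the theorems of the introduction. Theorem~\ref{thm:full} is
the case where $\xi$ is an inclusion, and Theorem~\ref{thm:alw} follows by
projecting to $G$. For Theorem~\ref{thm:gen}, take $X=Y$ and let $\xi$ be
the projection to $\TT_G$. The morphism
$\pr_V\times\id_G\colon Y\times G\to V\times G$ maps the graph onto
$(\id_V\times\exp_G)(Y)$. Since the graph is Zariski dense in $Y\times C$,
its image is Zariski dense in $\pr_V(Y)\times C$, and hence in
$Z_V\times C$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The graph over a nonempty Zariski open subset of $X$ is dense in the whole
graph. So we may shrink $X$ and work in the setting of
Section~\ref{sec:key}. Subtracting a constant from $\xi$ only translates
$Z$, so we may also assume that $\xi$ vanishes at some point. Then
\[
M=\{(\xi(x),h) : (x,h)\in Z\}\subseteq\TT_G\times G
\]
contains $0$, and it is the image of the irreducible variety $Z$ under a
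morphism. By Fact~\ref{fact:gen}, the group $N$ generated by $M$ is a
connected algebraic subgroup of $\TT_G\times G$. Let $B$ be its projection
to $G$, a connected algebraic subgroup. By construction
$Z\subseteq X\times B$.

Consider the group homomorphism
\[
\varphi\colon\TT_G\times G\to G,\qquad \varphi(v,h)=h-\exp_G(v).
\]
Claim~\ref{claim:key} says that $\varphi(M)\subseteq\St(Z)$. Since $\St(Z)$
is a group, $\varphi(N)\subseteq\St(Z)$. By Fact~\ref{fact:split} we have
$\{0\}\times B\subseteq N$, and therefore
\[
B=\varphi(\{0\}\times B)\subseteq\St(Z).
\]
So $Z$ is a $B$-invariant subset of $X\times B$ that has a point over every
$x\in X$. Hence $Z=X\times B$.
\end{proof}

\begin{rem}
The statement on algebraic independence follows as well. Let $X$ be smooth,
and suppose that $\xi(X)$ lies in no translate of the Lie algebra of a
proper algebraic subgroup of $G$. Write $C=c+B$. The connected set $\xi(X)$
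lies in one component of $\exp_G^{-1}(C)$, which is a translate of the Lie
algebra of $B$. Thus $C=G$. Restriction to the graph then embeds
$\CC(X\times G)$ in the field of meromorphic functions on $X$, so
$\CC(X)(\exp_G\xi)$ has transcendence degree $\dim G$ over $\CC(X)$.

For $G=(\CC^*)^k$ this is the classical form of the theorem: if
$\xi_1,\dots,\xi_k\in\CC(X)$ are $\QQ$-linearly independent modulo $\CC$,
then $e^{\xi_1},\dots,e^{\xi_k}$ are algebraically independent over
$\CC(X)$. (Shrink $X$ to make the $\xi_i$ regular.)
\end{rem}

\end{document}
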